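\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}

\title{Multilevel Path Transport for Digital and Path-Dependent\\ Options under Rough Volatility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a rough volatility model with Hurst index $H$, time discretizations converge strongly with order only $H$, which makes standard Multilevel Monte Carlo (MLMC) very expensive. We construct a multilevel estimator whose variance does not depend on the strong error. It applies for every $H\in(0,1/2)$ to Gaussian-driven models, including the rough Bergomi model with any correlation $|\rho|<1$. Root-mean-square accuracy $\eps$ costs $O(\eps^{-2})$ for digital options, and $O(\eps^{-2}|\log\eps|^3)$ for barrier options and for all Lipschitz functionals of the log-price path. For the latter class the strong order gives only $\eps^{-1/H}$. We also prove that the underlying scheme converges in the Wasserstein distance on path space with every order below $H+1/2$.
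\end{abstract}

\noindent\textbf{MSC:} Primary 65C05, 65C30; secondary 60G22, 91G60.\\
\textbf{Keywords:} Multilevel Monte Carlo, rough volatility, digital options, barrier options, Wasserstein distance, computational complexity.

\section{Introduction}

The MLMC method \cite{giles08,giles15} writes an expected payoff as a telescoping sum over approximations with timesteps $h_\ell=2^{-\ell}$ and estimates each term independently. Suppose that one sample of the $\ell$-th term has variance $V_\ell$ and cost $C_\ell$. Then the terms up to level $L$ can be estimated with total variance $\eps^2$ at a cost of order
\begin{equation}\label{eq:mlmc}
 \eps^{-2}\Big(\sum_{\ell\le L}\sqrt{V_\ell C_\ell}\Big)^2+\sum_{\ell\le L}C_\ell .
\end{equation}
If $C_\ell\approx h_\ell^{-1}$, $V_\ell\approx h_\ell^\beta$ and the bias is $O(h_L^\alpha)$ with $\alpha\ge\beta/2$, the complexity is $O(\eps^{-2})$ for $\beta>1$ and $O(\eps^{-2-(1-\beta)/\alpha})$ for $\beta<1$. The usual sample is a difference of two payoffs computed from one Brownian path, so $\beta$ is determined by strong convergence.

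Giles and Haji-Ali \cite{gh} showed that a better estimator of the same expected difference can have a much smaller variance. For digital options on an elliptic diffusion they average over branching paths, and thereby reach the complexity known for Lipschitz payoffs. Adaptive refinement \cite{hst} has a similar effect, and multivariate diffusions can now also be sampled exactly at finite expected cost \cite{bjl}. These methods rely on good strong approximations or on the Markov property.

Rough volatility models have neither. In the rough Bergomi model \cite{bfg} the log-price satisfies
\begin{equation}\label{eq:rb}
 \dd X_t=-\tfrac12\sigma_t^2\dd t+\sigma_t\big(\rho\dd W_t+\sqrt{1-\rho^2}\dd B_t\big),\qquad
 \sigma_t^2=\xi(t)\exp\big(\eta Y_t-\tfrac12\eta^2t^{2H}\big),
\end{equation}
where $W$ and $B$ are independent Brownian motions and $Y_t=\sqrt{2H}\int_0^t(t-s)^{H-1/2}\dd W_s$. Estimates from market data give $H\approx0.1$ \cite{gjr}. The strong order of the Euler scheme is $H$, and Neuenkirch and Shalaiko \cite{ns} proved for a model of this type that no method based on an equidistant discretization does better. The usual estimator therefore has $\beta=2H$, even for smooth payoffs.

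Much work has gone into the weak order for functions of $X_1$. Bayer, Hall and Tempone \cite{bht} and Bayer, Fukasawa and Nakahara \cite{bfn} obtained order $H+1/2$ for linear volatility. Gassiat \cite{gassiat} identified the order $\min\{3H+1/2,1\}$ for exactly sampled volatility, which was extended to polynomial payoffs in \cite{fsw} and to smooth payoffs in \cite{bjp}. With $\beta=2H$, this order still leaves a complexity of $\eps^{-3}$ at $H=0.1$. For general path-dependent payoffs we know of no rate better than the strong one, which gives $\eps^{-1/H}=\eps^{-10}$. Conditioning on $W$ \cite{rt,mp} smooths the payoff but leaves the integral $\int\sigma\dd W$ in place. The complexity $O(\eps^{-2})$ is known for VIX options \cite{bdm}, where that integral does not appear.

In this article we remove the dependence of the complexity exponent on $H$. The following heuristic explains how. The difference $\delta\sigma$ between the fine and coarse volatilities has size $h^H$, but it decorrelates within a few timesteps. An It\^o integral gains nothing from this cancellation, whereas a time integral over an interval $I$ does:
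\[
 \int_0^1\delta\sigma\dd W\approx h^H,\qquad \int_I\delta\sigma\dd t\approx h^{H+1/2}|I|^{1/2}.
\]
Gaussian integration by parts turns the first kind of integral into the second, at the price of an extra derivative of the payoff. If the payoff depends on finitely many dates, the independent noise $B$ absorbs this derivative. If it depends on the whole path, letting $B$ absorb the derivative one timestep at a time brings back $h^H$. We do it one dyadic scale at a time instead. On an interval of length $s$ the variance of the increment is of order $s$, and the two levels disagree about it by $h^{H+1/2}s^{1/2}$. The standard deviations then differ by $h^{H+1/2}$, whatever the value of $s$, and there are only logarithmically many scales. This produces a random perturbation $v$ of the path, of size about $h^{H+1/2}$, such that the derivative of the payoff along $v$ has exactly the mean of the level difference. Hence $\beta\approx1+2H>1$.

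Several ingredients are familiar. Interpolation between two Gaussian laws goes back to Slepian \cite{slepian}. Integration by parts is used to bound weak errors in \cite{ckl,bfn} and to smooth payoffs within MLMC in \cite{an}. Matching two paths scale by scale is the idea of Koml\'os, Major and Tusn\'ady \cite{kmt}, which Davie \cite{davie} applied to SDEs; see \cite{ajk} for path-space Wasserstein bounds for scalar diffusions. For barriers we use pre-integration \cite{acn,bbt}. To our knowledge, the resulting estimator and the bounds below are new.

We work on $[0,1]$ with the more general model
\begin{equation}\label{eq:model}
 \dd X_t=a(t,Y_t)\dd t+b(t,Y_t)\dd W_t+c(t,Y_t)\dd B_t,\quad X_0=0,\qquad Y_t=\int_0^tK(t-s)\dd W_s .
\end{equation}
Here $X$ and $B$ are $d$-dimensional, $W$ and $Y$ have any finite dimensions, and $W$ and $B$ are independent Brownian motions. We write $q=bb^{\mathsf T}+cc^{\mathsf T}$.

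\begin{assumption}[Model]\label{ass:model}
There are $H\in(0,1/2)$ and $C>0$ such that:
\begin{enumerate}
\item[(i)] $K$ is continuously differentiable on $(0,1]$ and $|K(t)|+t|K'(t)|\le Ct^{H-1/2}$.
\item[(ii)] Each entry $g$ of $a,b,c$ has continuous derivatives $\partial_y^kg$ bounded by $Ce^{C|y|}$ for $0\le k\le3$, and $|\partial_t\partial_y^kg|\le Ct^{H-1}e^{C|y|}$ for $t>0$ and $k=0,1$.
\item[(iii)] The matrix $c$ is symmetric positive definite and $|c^{-1}|\le Ce^{C|y|}$.
\end{enumerate}
\end{assumption}

Symmetry of $c$ is only a normalization, since the law of $X$ depends on $c$ through $cc^{\mathsf T}$. The assumption covers \eqref{eq:rb} for $|\rho|<1$ and positive $\xi\in C^1$, as well as its multi-asset and multi-factor versions. A \emph{barrier set} is a set of paths
\[
 \mathcal O=\{x:\ x^i_t<u_i\text{ for all }t\in[0,1]\text{ and }x^i_1<u_i',\ i=1,\dots,d\},
\]
where $u_i\in(0,\infty]$ and $u_i'\in(-\infty,\infty]$ are not all infinite. Changing the sign of a coordinate gives a lower barrier.

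We charge unit cost for arithmetic, standard functions, matrix operations in fixed dimension, and uniform or normal samples. We also charge unit cost for evaluating $a,b,c$, their $y$-derivatives, a payoff that depends on finitely many dates, or an integral of $K$ or $KK^{\mathsf T}$ over an interval. Evaluating a Lipschitz path functional, or its directional derivative, on a polygon with $n$ pieces costs $O(n)$.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass:model} hold.
\begin{enumerate}
\item[(a)] Let $N$ be a fixed power of two and $f$ a bounded Borel function. Then the expectation $\E f(X_{1/N},X_{2/N},\dots,X_1)$ can be estimated with root-mean-square error $\eps$ at cost $O(\eps^{-2})$. It also has an unbiased estimator with finite variance and finite expected cost.
\item[(b)] Let $\Phi$ be Lipschitz on $C([0,1];\R^d)$ with the supremum norm, or the indicator of a barrier set. Then $\E\Phi(X)$ can be estimated with root-mean-square error $\eps$ at cost $O(\eps^{-2}|\log\eps|^3)$.
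\item[(c)] For every $\nu>0$, the scheme $X_m$ of Definition~\ref{def:scheme}, with timestep $h_m$, satisfies
\[
 \sup_{\operatorname{Lip}(\Phi)\le1}\big|\E\Phi(X_m)-\E\Phi(X)\big|=O\big(h_m^{H+1/2-\nu}\big).
\]
\end{enumerate}
\end{theorem}

Part (b) includes Asian and lookback puts. Its bound is the one that the multilevel Euler method gives for Lipschitz functionals of an ordinary SDE. In the cost model of \cite{cdmr}, the exponent $2$ cannot be improved even for Brownian motion.

Section~\ref{sec:est} defines the estimator and bounds its work and variance under a general hypothesis, Assumption~\ref{ass:est}. Section~\ref{sec:digital} applies it to digital options and Section~\ref{sec:path} to path-dependent options. Section~\ref{sec:volterra} verifies the hypothesis with $\beta=1+2H$, which completes the proof of Theorem~\ref{thm:main}.

We write $\|\cdot\|_p$ for the $L^p(\mathbb P)$ norm, $\|\cdot\|_\infty$ for the supremum norm of a path, and $\|\cdot\|$ and $\ip{\cdot}{\cdot}$ for the norm and inner product of $L^2[0,1]$. The notation $\lesssim$ hides constants that may depend on the model, the payoff, $p$ and $\nu$, but not on the levels, on $\eps$, or on the interpolation parameter $\theta$ introduced below.

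\section{Transport Estimator}\label{sec:est}

We start with the discretization. It is related to the hybrid scheme \cite{blp} and its variance-matching variants \cite{gassiat}.

\begin{definition}[Variance-matched scheme]\label{def:scheme}
Let $m\ge0$ and $t_k=kh_m$. For $t\in[t_k,t_{k+1})$ and $s\in[t_i,t_{i+1})$ put
\[
 K_m(t,s)=\frac{\one_{i<k}}{h_m}\int_{t_i}^{t_{i+1}}K(t_k-r)\dd r,\qquad
 Y_{m,t}=\int_0^1K_m(t,s)\dd W_s+\Sigma_{m,k}^{1/2}\zeta_{m,k}.
\]
Here $\Sigma_{m,k}$ is the covariance of $Y_{t_k}-\int_0^1K_m(t_k,s)\dd W_s$, and the $\zeta_{m,k}$ are standard normal vectors, independent of each other and of $(W,B)$. For a function $g$ write $g_m(t)=g(t_k,Y_{m,t})$, and define
\[
 X_{m,t}=\int_0^ta_m\dd s+\int_0^tb_m\dd W+\int_0^tc_m\dd B .
\]
\end{definition}

The first term of $Y_{m,t}$ is the conditional mean of $Y_{t_k}$ given the increments of $W$ on the grid. Hence $Y_{m,t}$ has exactly the law of $Y_{t_k}$. That term is a discrete convolution, so the fast Fourier transform (FFT) computes the whole of $Y_m$ at cost $O((m+1)2^m)$.

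Conditions (ii) and (iii) of Assumption~\ref{ass:model} are in force throughout. Until Section~\ref{sec:volterra}, we use the kernel only through the following properties.

\begin{assumption}[Estimator assumptions]\label{ass:est}
There is $\beta>1$ such that for every $p\ge2$, every entry $g$ of $a,b,q$, and every deterministic $\psi\in L^2[0,1]$,
\begin{gather}
 \Big\|\int_0^1\psi(t)\big(g_m(t)-g(t,Y_t)\big)\dd t\Big\|_p\lesssim h_m^{\beta/2}\|\psi\|,\label{eq:osc}\\
 \E e^{p\|Y_m\|_\infty}+\sup_t\int_0^1|K_m(t,s)|^2\dd s+\sup_s\int_0^1|K_m(t,s)|^2\dd t\lesssim1.\label{eq:mom}
\end{gather}
Moreover, $\sup_t\|g_m(t)-g(t,Y_t)\|_2\to0$ as $m\to\infty$ for every entry $g$ of $a,b,c$.
\end{assumption}

The last condition gives $\E\|X_m-X\|_\infty\to0$, but no rate is required. The bound \eqref{eq:osc} says that, against a test function, the error in the coefficients is no larger than white noise of amplitude $h_m^{\beta/2}$.

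Let $\Sp_\ell$ be the space of $\R^d$-valued functions that are constant on the $2^\ell$ dyadic cells of level $\ell$. Let $\Pi_j$ be the orthogonal projection onto $\Sp_j$, and put $Q_j=\Pi_j-\Pi_{j-1}$ with $\Pi_{-1}=0$. Write $I_\ell$ for piecewise linear interpolation on the grid of level $\ell$. We identify a polygon $x$ starting at zero with its derivative $\dot x\in\Sp_\ell$. When $\ell$ is fixed, $\dot W$ denotes the derivative of $I_\ell W$, and similarly for other Brownian motions. Its coordinates in any orthonormal basis of step functions are independent standard normal variables.

\begin{definition}[Transport field]\label{def:field}
Fix $1\le m\le\ell$. Let $\theta$ be uniform on $[0,1]$ and let $B'$ be a $d$-dimensional Brownian motion, independent of each other and of the variables above. For $g\in\{a,b,q\}$ put $\delta g=g_m-g_{m-1}$ and $g^\theta=g_{m-1}+\theta\,\delta g$. Define
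\[
 c^\theta=\big(q^\theta-b^\theta(b^\theta)^{\mathsf T}\big)^{1/2},\qquad
 \dot X^\theta=a^\theta+b^\theta\dot W+c^\theta\,\frac{\dot B+\dot B'}{\sqrt2}.
\]
At time $t$ these coefficients are functions of $Y_{m-1,t}$ and $Y_{m,t}$. For $r\in\{m-1,m\}$ let $\partial_r$ be the derivative with respect to $Y_{r,t}$, and let $\Gamma_r(t)$ be the linear map
\[
 y\longmapsto\partial_ra^\theta[y]+\partial_rb^\theta[y]\,\dot W(t)+\sqrt2\,\partial_rc^\theta[y]\,\dot B(t).
\]
Define an operator $M$ on $\Sp_\ell$ by
\begin{equation}\label{eq:M}
 (Mu)(t)=\tfrac12\,\delta q(t)\,u(t)+\sum_{r=m-1}^m\Gamma_r(t)\int_0^1K_r(t,s)\,\delta b(s)^{\mathsf T}u(s)\dd s .
\end{equation}
The transport field is the polygon $v$ with
\begin{equation}\label{eq:v}
 \dot v=\delta a+AS,\qquad A=\sum_{j=0}^\ell Q_j\big(M\Pi_j+M^*\Pi_{j-1}\big),\qquad S=\sqrt2\,(c^\theta)^{-1}\dot B' .
\end{equation}
\end{definition}

At $\theta=0$ and $\theta=1$, the polygon $X^\theta$ has the laws of $I_\ell X_{m-1}$ and $I_\ell X_m$ respectively. Also
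\[
 (c^\theta)^2=(1-\theta)c_{m-1}^2+\theta c_m^2+\theta(1-\theta)\,\delta b\,\delta b^{\mathsf T}.
\]
It follows that $a^\theta$, $b^\theta$, $c^\theta$, $(c^\theta)^{-1}$ and their first derivatives in $\theta$, $Y_{m-1,t}$ and $Y_{m,t}$ are bounded by $Ce^{C(\|Y_{m-1}\|_\infty+\|Y_m\|_\infty)}$. By \eqref{eq:mom}, this bound has moments of every order, uniformly in $m$. We use this without further comment. In particular, it justifies the differentiations and integrations by parts below.

Let $\mathcal G$ be the $\sigma$-field generated by $\theta$, $W$, $B$ and the $\zeta_{r,k}$. The operator $M$ is $\mathcal G$-measurable, and given $\mathcal G$ the vector $\dot X^\theta$ is a nondegenerate Gaussian. The independent noise was split into $B$ and $B'$ to obtain these two properties.

\begin{lemma}[Mean]\label{lem:mean}
Let $F:\Sp_\ell\to\R$ be $C^2$ with bounded first and second derivatives. Then
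\begin{align}
 \E F(I_\ell X_m)-\E F(I_\ell X_{m-1})
 &=\E\big[\ip{\nabla F(\dot X^\theta)}{\delta a}+\tr\big(\nabla^2F(\dot X^\theta)M\big)\big]\label{eq:mean1}\\
 &=\E\ip{\nabla F(\dot X^\theta)}{\dot v}.\label{eq:mean2}
\end{align}
The left side equals \eqref{eq:mean2} for every Lipschitz $F$.
\end{lemma}

\begin{proof}
Fix $\theta$ and write $\bar B=(B+B')/\sqrt2$. All derivatives of $F$ are evaluated at $\dot X^\theta$. We have
\begin{equation}\label{eq:dtheta}
 \frac{\mathrm d}{\mathrm d\theta}\E F(\dot X^\theta)=\E\big\langle\nabla F,\ \delta a+\delta b\,\dot W+(\partial_\theta c^\theta)\dot{\bar B}\big\rangle .
\end{equation}
Expand $\dot W$ in an orthonormal basis whose elements $e$ are each supported on one cell of level $\ell$. On that cell, $\delta b$ depends only on earlier increments of $W$ and on the $\zeta_{r,k}$. So $\delta b\,e$ does not depend on the coordinate $\ip{e}{\dot W}$. The derivative of $\dot X^\theta$ with respect to this coordinate is $(b^\theta+J)e$, where
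\[
 (Je)(t)=\sum_r\bar\Gamma_r(t)\int_0^1K_r(t,s)e(s)\dd s
\]
and $\bar\Gamma_r$ is $\Gamma_r$ with $\dot{\bar B}$ in place of $\sqrt2\dot B$. Gaussian integration by parts in each coordinate of $\dot W$, and likewise of $\dot{\bar B}$, gives
\begin{align*}
 \E\ip{\nabla F}{\delta b\,\dot W}&=\E\tr\big(\nabla^2F\,(b^\theta+J)\,\delta b^{\mathsf T}\big),\\
 \E\ip{\nabla F}{(\partial_\theta c^\theta)\dot{\bar B}}&=\E\tr\big(\nabla^2F\,c^\theta\,\partial_\theta c^\theta\big).
\end{align*}
The Hessian is symmetric, and the symmetric part of $b^\theta\delta b^{\mathsf T}+c^\theta\partial_\theta c^\theta$ is $\frac12\partial_\theta q^\theta=\frac12\delta q$. Next, $\nabla^2F$ depends on $(B,B')$ only through $\bar B$, and $\E[\sqrt2\dot B\mid\bar B]=\dot{\bar B}$. We may therefore replace $\bar\Gamma_r$ by $\Gamma_r$. Integrating \eqref{eq:dtheta} over $\theta$ proves \eqref{eq:mean1}.

Now write $M=\sum_{j,j'}Q_jMQ_{j'}$. The operator $A$ is obtained by replacing each block with $j'>j$ by its adjoint. This does not change the trace against a symmetric operator, so $\tr(\nabla^2F\,M)=\tr(\nabla^2F\,A)$. For a $\mathcal G$-measurable $u\in\Sp_\ell$ and a $C^1$ function $G$ with bounded gradient, integration by parts in $\dot B'$ gives
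\[
 \E\big[G(\dot X^\theta)\ip uS\mid\mathcal G\big]=\E\big[\ip{\nabla G(\dot X^\theta)}{u}\mid\mathcal G\big].
\]
Apply this with $G=\ip{\nabla F}{Au}$ and sum over $u$ in an orthonormal basis. The result is $\E\ip{\nabla F}{AS}=\E\tr(\nabla^2F\,A)$, which proves \eqref{eq:mean2}.

Finally, let $F$ be Lipschitz and mollify it. The gradients stay bounded and converge almost everywhere. Since $\dot X^\theta$ has a density, dominated convergence applies.
\end{proof}

\begin{theorem}[Work and variance]\label{thm:var}
One sample of $(X^\theta,v)$ costs $O(\ell^22^\ell)$. Under Assumption~\ref{ass:est}, for every $p\ge2$ and $\nu>0$,
\begin{equation}\label{eq:vbound}
 \big\|\,\|v\|_\infty\big\|_p\lesssim h_m^{\beta/2}\,2^{\nu\ell}.
\end{equation}
Moreover, for $0\le j\le\ell$ and every cell $I$ of level $j$,
\begin{equation}\label{eq:blocks}
 \sum_{I'}\big(\|M_{I,I'}\|_p^2+\|M_{I',I}\|_p^2\big)\lesssim2^jh_m^\beta .
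\end{equation}
Here $I'$ runs over the cells of level $j$, and $M_{I,I'}$ is the $d\times d$ matrix defined by $e^{\mathsf T}M_{I,I'}e'=2^j\ip{\one_Ie}{M\one_{I'}e'}$ for $e,e'\in\R^d$.
\end{theorem}

\begin{proof}
\textbf{Work:} Applying $M$ or $M^*$ requires pointwise products, cell averages and two discrete convolutions. With the FFT this costs $O(2^\ell+m2^m)$. Formula \eqref{eq:v} needs at most $2(\ell+1)$ such applications.

\medskip\noindent\textbf{Variance:} By the triangle inequality, \eqref{eq:osc} also holds with $\delta g$ in place of $g_m(t)-g(t,Y_t)$. We first prove \eqref{eq:blocks}. From \eqref{eq:M},
\[
 M_{I,I'}=\one_{I=I'}\,2^{j-1}\!\int_I\delta q\dd t+2^j\sum_r\int_I\Gamma_r(t)\,U_r(t)\dd t,\qquad
 U_r(t)=\int_{I'}K_r(t,s)\,\delta b(s)^{\mathsf T}\dd s .
\]
By \eqref{eq:osc}, the first term has $L^p$ norm $\lesssim2^{j/2}h_m^{\beta/2}$, and
\[
 \|U_r(t)\|_{2p}^2\lesssim h_m^\beta\int_{I'}|K_r(t,s)|^2\dd s .
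\]
Consider the filtration of $(W,B)$, enlarged at time zero by $\theta$ and the $\zeta_{r,k}$. Both $U_r$ and the coefficients in $\Gamma_r$ are predictable and constant on cells of level $\ell$. Thus $\int_I\Gamma_rU_r\dd t$ is the sum of a time integral and It\^o integrals with respect to $W$ and $B$. The Burkholder--Davis--Gundy (BDG), Minkowski and H\"older inequalities give
\[
 \Big\|\int_I\Gamma_rU_r\dd t\Big\|_p^2\lesssim\int_I\|U_r(t)\|_{2p}^2\dd t\lesssim h_m^\beta\int_I\int_{I'}|K_r(t,s)|^2\dd s\dd t .
\]
By \eqref{eq:mom}, the sum of the double integral over $I'$, or over $I$, is $\lesssim2^{-j}$. This proves \eqref{eq:blocks}.

The range of $Q_j$ has an orthonormal basis of at most $d2^j$ Haar functions $\chi$. Each is supported on at most two cells of level $j$. Expanding in the normalized indicators of these cells, \eqref{eq:blocks} and Minkowski's inequality yield
\[
 \big\|\,\|\Pi_jM\chi\|+\|\Pi_jM^*\chi\|\,\big\|_p\lesssim2^{j/2}h_m^{\beta/2}.
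\]
From \eqref{eq:v},
\[
 \ip\chi{\dot v}=\ip\chi{\delta a}+\ip{\Pi_jM^*\chi+\Pi_{j-1}M\chi}{S}.
\]
Given $\mathcal G$, the last term is a centered Gaussian. Its standard deviation is at most $\sqrt2\sup_t|(c^\theta)^{-1}|$ times $\|\Pi_jM^*\chi\|+\|\Pi_jM\chi\|$. Using the previous bound with $2p$ in place of $p$, and \eqref{eq:osc} for $\delta a$, we obtain
\[
 \|\ip\chi{\dot v}\|_p\lesssim2^{j/2}h_m^{\beta/2}.
\]

The primitives of the Haar functions of level $j$ are bounded by $2^{-j/2}$, and at most $d$ of them are nonzero at any time. Bounding a maximum by an $\ell^p$ sum, we find
\[
 \big\|\,\|v\|_\infty\big\|_p\lesssim\sum_{j=0}^\ell2^{-j/2}\Big\|\max_\chi|\ip\chi{\dot v}|\Big\|_p
 \lesssim\sum_{j=0}^\ell2^{j/p}h_m^{\beta/2}\lesssim2^{\ell/p}h_m^{\beta/2}.
\]
Since $p$ may be increased to exceed $1/\nu$, this proves \eqref{eq:vbound}.
\end{proof}

\begin{remark}[Role of the scales]
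Lemma~\ref{lem:mean} would also hold with $M$ in place of $A$. But $MS$ contains the term $\frac12\delta q\,S$, whose primitive is an It\^o integral of the size of the strong error. In $AS$, a Haar coefficient of level $j$ uses only the noise at levels up to $j$, where $\delta q$ has been averaged.
\end{remark}

\section{Digital Options}\label{sec:digital}

Let $N=2^j$ be fixed. The vector $(x_{1/N},\dots,x_1)$ is an invertible linear function of $\Pi_j\dot x$, so we may regard the payoff $f$ as a function on $\Sp_j$. Take $\ell=m>j$ in Definition~\ref{def:field}. Given $\mathcal G$, the vector $\Pi_j\dot X^\theta$ is Gaussian with covariance $R=\frac12\Pi_j(c^\theta)^2\Pi_j$, viewed as an operator on $\Sp_j$. Define
\begin{equation}\label{eq:digital}
 \Delta P_m=f(\Pi_j\dot X^\theta)\Big(\ip\omega{\delta a}+\ip\omega{M\omega}-\tr\big(R^{-1}\Pi_jM\Pi_j\big)\Big),
 \qquad \omega=R^{-1}\Pi_j\frac{c^\theta\dot B'}{\sqrt2}.
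\end{equation}

\begin{theorem}\label{thm:digital}
Let Assumption~\ref{ass:est} hold and let $f$ be bounded and Borel. Then $\Delta P_m$ costs $O(m2^m)$, and
\[
 \E\Delta P_m=\E f(\Pi_j\dot X_m)-\E f(\Pi_j\dot X_{m-1}),\qquad \E(\Delta P_m)^2\lesssim h_m^\beta,
\]
where $\Pi_j\dot X_m$ denotes the derivative of $I_jX_m$.
\end{theorem}

\begin{proof}
For $f$ smooth with compact support, Gaussian integration by parts gives
\[
 \E[\nabla f\mid\mathcal G]=\E[f\omega\mid\mathcal G],\qquad
 \E[\nabla^2f\mid\mathcal G]=\E[f\,(\omega\otimes\omega-R^{-1})\mid\mathcal G].
\]
The formula for the mean then follows from \eqref{eq:mean1} with $F=f\circ\Pi_j$. Both sides are integrals of $f$ against finite signed measures, so the formula extends to bounded Borel $f$.

We have $\|R^{-1}\|\le2\sup_t|(c^\theta)^{-1}|^2$, and $\omega$ is conditionally Gaussian with covariance $R^{-1}$. So $R^{-1}$ and $\omega$ have bounded moments. As $j$ is fixed, \eqref{eq:osc} and \eqref{eq:blocks} show that $\Pi_j\delta a$ and $\Pi_jM\Pi_j$ have $L^p$ norms $\lesssim h_m^{\beta/2}$. H\"older's inequality gives the second moment bound. Computing $\Pi_jM\Pi_j$ takes $d2^j$ applications of $M$, which gives the cost.
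\end{proof}

\begin{corollary}[MLMC computational complexity]\label{cor:digital}
Under Assumption~\ref{ass:est}, the conclusions of Theorem~\ref{thm:main}(a) hold.
\end{corollary}

\begin{proof}
Given $W$ and the $\zeta_{r,k}$, both $(X_{m,1/N},\dots,X_{m,1})$ and $(X_{1/N},\dots,X_1)$ are nondegenerate Gaussian vectors. The conditional mean and covariance of the first converge in probability to those of the second. Hence the laws converge in total variation, and the telescoping sum starting at level $j$ has the correct limit.

By Theorem~\ref{thm:digital}, truncating the sum at level $L$ leaves a bias $\lesssim h_L^{\beta/2}$. Choose $L$ with $h_L^{\beta/2}$ of order $\eps$. Since $\beta>1$, the series $\sum_m(m2^mh_m^\beta)^{1/2}$ converges and $L2^L\lesssim\eps^{-2}$. So \eqref{eq:mlmc} is $O(\eps^{-2})$.

For the unbiased estimator we randomize the level as in \cite{rg}. Draw $m>j$ with probability $\pi_m\propto2^{-m(1+\beta)/2}$, and add $\Delta P_m/\pi_m$ to a sample of the payoff at level $j$. Both $\sum_mh_m^\beta/\pi_m$ and $\sum_m\pi_m\,m2^m$ are finite.
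\end{proof}

\section{Path-Dependent Options}\label{sec:path}

In this section $\Phi$ is Lipschitz or the indicator of a barrier set, and Assumption~\ref{ass:est} holds. We refine the volatility and the path separately, and so consider
\[
 P_{\ell,m}=\E\Phi(I_\ell X_m),\qquad 0\le m\le\ell .
\]
The coefficients of $X_m$ are constant on cells of level $\ell$, so
\[
 X_m-I_\ell X_m=b_m(W-I_\ell W)+c_m(B-I_\ell B).
\]
The standard bound for the maximum of $2^\ell$ Brownian bridges gives
\begin{equation}\label{eq:modulus}
 \big\|\,\|X_m-I_\ell X_m\|_\infty\big\|_p\lesssim(\ell+1)^{1/2}2^{-\ell/2}.
\end{equation}

\begin{theorem}\label{thm:path}
Let $\nu>0$.
\begin{enumerate}
\item[(i)] For $1\le m\le\ell$, the difference $P_{\ell,m}-P_{\ell,m-1}$ has an unbiased estimator with second moment $\lesssim h_m^\beta2^{\nu\ell}$ and cost $O(\ell^22^\ell)$.
\item[(ii)] For $0\le m<\ell$, the difference $P_{\ell,m}-P_{\ell-1,m}$ has an unbiased estimator with second moment $\lesssim\ell2^{-\ell}$ and cost $O(2^\ell+m2^m)$.
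\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Lipschitz payoffs:} For (i), use the derivative of $\Phi$ at $X^\theta$ in the direction $v$. It exists almost surely and is bounded by $\operatorname{Lip}(\Phi)\|v\|_\infty$. Lemma~\ref{lem:mean} and Theorem~\ref{thm:var} give the claim. For (ii), use $\Phi(I_\ell X_m)-\Phi(I_{\ell-1}X_m)$ and \eqref{eq:modulus}.

\medskip\noindent\textbf{Barrier payoffs:} We integrate out one Gaussian coordinate. Let $\mathbf e=(1,\dots,1)^{\mathsf T}$, let $\lambda$ be the path $t\mapsto t\mathbf e$, and put
\[
 w=\frac{(c^\theta)^{-1}\mathbf e}{\|(c^\theta)^{-1}\mathbf e\|},\qquad Z=\ip w{\dot B'},\qquad
 \Lambda=\frac1{\sqrt2\,\|(c^\theta)^{-1}\mathbf e\|}.
\]
The variable $Z$ is standard normal and independent of the $\sigma$-field $\mathcal H$ generated by $\mathcal G$ and $\dot B'-Zw$. We can write
\[
 X^\theta=\widetilde X+Z\Lambda\lambda,\qquad v=v^0+Zv^1,
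\]
with $\widetilde X,v^0,v^1$ measurable with respect to $\mathcal H$. Since $v^0=\E[v\mid\mathcal H]$ and $v^1=\E[Zv\mid\mathcal H]$, both satisfy \eqref{eq:vbound}.

The variables $\Lambda$ and $\Lambda^{-1}$ have bounded moments. The BDG inequality gives $\|X^\theta_t-X^\theta_s\|_p\lesssim|t-s|^{1/2}$. By Kolmogorov's criterion, the $1/4$-H\"older seminorm $[\widetilde X]$ therefore has bounded moments as well.

Let $u_i(t)=u_i$ for $t<1$ and $u_i(1)=\min\{u_i,u_i'\}$. For a polygon $x$ of level $\ell$ define
\[
 z(x)=\min_{i,t}\frac{u_i(t)-x^i_t}{\Lambda t},
\]
where $t$ runs over the positive grid points. Then $x+Z\Lambda\lambda\in\mathcal O$ exactly when $Z<z(x)$. Let $\varphi$ and $\mathcal N$ be the standard normal density and distribution function. We claim that every minimizer $(i,t)$ satisfies
\begin{equation}\label{eq:weight}
 \frac{(1+|z(x)|)\,\varphi(z(x))}{\Lambda t}\lesssim1+\Lambda^{-1}(1+[x])^4 .
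\end{equation}
If $t=1$ or $[x]t^{1/4}\ge u_i/2$, then $1/t\lesssim(1+[x])^4$ and \eqref{eq:weight} follows. Otherwise $x^i_t<u_i/2$, so $1/(\Lambda t)\le2z(x)/u_i$, and the left side is bounded by a constant.

For (i), let $(i_*,t_*)$ be the minimizer for $z_*=z(\widetilde X)$. It is almost surely unique. Indeed, the difference between two finite candidates is unchanged when $\widetilde X$ is replaced by $X^\theta$, and is then a nonconstant affine function of a vector with a density given $\mathcal G$. The estimator is
\begin{equation}\label{eq:barrier}
 -\frac{\varphi(z_*)}{\Lambda t_*}\,\big(v^0+z_*v^1\big)^{i_*}_{t_*}.
\end{equation}
Its second moment is bounded as claimed by \eqref{eq:weight}, \eqref{eq:vbound} and H\"older's inequality. It costs two applications of $A$.

To compute its mean, let $G(x)=\max_{i,t}(x^i_t-u_i(t))$. For $\kappa>0$, apply Lemma~\ref{lem:mean} to the Lipschitz function $F_\kappa=\min\{1,\max\{0,-G/\kappa\}\}$. As $\kappa\downarrow0$, $F_\kappa$ converges pointwise to $\one_{\mathcal O}$. Its derivative along $v$ is
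\[
 -\kappa^{-1}\one_{\{-\kappa<G<0\}}\,v^i_t,
\]
where $(i,t)$ attains the maximum in $G$. Given $\mathcal H$, the quantity $G(X^\theta)$ is a piecewise linear function of $Z$. Its slopes are at least $\Lambda2^{-\ell}$, it vanishes at $z_*$, and its slope near $z_*$ is $\Lambda t_*$. Hence the conditional mean of the derivative converges to \eqref{eq:barrier}. It is dominated by a constant times $2^\ell\Lambda^{-1}(\|v^0\|_\infty+\|v^1\|_\infty)$, so \eqref{eq:barrier} has mean $P_{\ell,m}-P_{\ell,m-1}$.

For (ii), make the same decomposition with $a_m,b_m,c_m$ in place of the interpolated coefficients. Since $I_{\ell-1}\lambda=\lambda$, the estimator
\[
 \mathcal N\big(z(\widetilde X)\big)-\mathcal N\big(z(I_{\ell-1}\widetilde X)\big)
\]
is unbiased. Differentiate along the segment joining the two polygons, apply \eqref{eq:weight}, and use $[I_{\ell-1}\widetilde X]\lesssim[\widetilde X]$. This bounds the estimator by a constant times
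\[
 \big(1+\Lambda^{-1}(1+[\widetilde X])^4\big)\,\|\widetilde X-I_{\ell-1}\widetilde X\|_\infty .
\]
The last factor has the law of $\|I_\ell X_m-I_{\ell-1}X_m\|_\infty$, so \eqref{eq:modulus} completes the proof.
\end{proof}

\begin{corollary}[MLMC computational complexity]\label{cor:path}
Under Assumption~\ref{ass:est}, the conclusion of Theorem~\ref{thm:main}(b) holds.
\end{corollary}

\begin{proof}
Put $\mu=2/(1+\beta)$, so that $\mu<1<\mu\beta$, and let $m(\ell)=\lfloor\mu\ell\rfloor$.

We first check that $P_{\ell,m(\ell)}\to\E\Phi(X)$. By \eqref{eq:modulus}, $\E\|I_\ell X_{m(\ell)}-X\|_\infty\to0$, which settles the Lipschitz case. For a barrier we also need $\mathbb P(X\in\partial\mathcal O)=0$. Given $W$, write $X=\widetilde X+Z\Lambda\lambda$ as above, now in continuous time and using $B$. If this path lies in $\partial\mathcal O$ for some value of $Z$, then a constraint is attained at a positive time, because $u_i>0$. For every larger value of $Z$ the path lies outside the closure of $\mathcal O$. So at most one value of $Z$ puts it in $\partial\mathcal O$.

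Now split each term of the telescoping sum as
\[
 P_{\ell,m(\ell)}-P_{\ell-1,m(\ell-1)}
 =\big(P_{\ell,m(\ell)}-P_{\ell,m(\ell-1)}\big)+\big(P_{\ell,m(\ell-1)}-P_{\ell-1,m(\ell-1)}\big),
\]
and estimate the two brackets independently. The first is zero or is covered by Theorem~\ref{thm:path}(i). With $\nu=(\mu\beta-1)/2$, its estimator has second moment $\lesssim2^{-(1+\nu)\ell}$ and cost $O(\ell^22^\ell)$. By Theorem~\ref{thm:path}(ii), the estimator of the second has second moment $\lesssim\ell2^{-\ell}$. Its cost is $O(2^\ell)$ because $\mu<1$.

The same bounds control the means, so truncation at level $L$ leaves a bias $\lesssim L^{1/2}2^{-L/2}$. Choose $2^L$ of order $\eps^{-2}|\log\eps|$. The cost \eqref{eq:mlmc} is then
\[
 \lesssim\eps^{-2}\Big(1+\sum_{\ell\le L}\sqrt\ell\Big)^2+L^22^L\lesssim\eps^{-2}|\log\eps|^3 .\qedhere
\]
\end{proof}

\begin{corollary}[Wasserstein convergence]\label{cor:wass}
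Under Assumption~\ref{ass:est}, for every $\nu>0$,
\[
 \sup_{\operatorname{Lip}(\Phi)\le1}|\E\Phi(X_m)-\E\Phi(X)|\lesssim h_m^{\beta/2-\nu}.
\]
\end{corollary}

\begin{proof}
We may assume $\nu<\beta/2$. Take $\ell=\lceil\beta m\rceil$. Lemma~\ref{lem:mean}, \eqref{eq:vbound} with $\nu/\beta$ in place of $\nu$, and \eqref{eq:modulus} give
\[
 |\E\Phi(X_m)-\E\Phi(X_{m-1})|\lesssim h_m^{\beta/2}2^{\nu\ell/\beta}+\ell^{1/2}2^{-\ell/2}\lesssim h_m^{\beta/2-\nu},
\]
uniformly over $\operatorname{Lip}(\Phi)\le1$. Sum over the finer levels and use $\E\|X_m-X\|_\infty\to0$.
\end{proof}

\section{Bounds for Gaussian Volterra Processes}\label{sec:volterra}

It remains to verify the estimator assumptions. Together with Corollaries~\ref{cor:digital}, \ref{cor:path} and~\ref{cor:wass}, the next result proves Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:verify}
Assumption~\ref{ass:model} implies Assumption~\ref{ass:est} with $\beta=1+2H$.
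\end{theorem}

\begin{proof}
Write $h=h_m$, and let $t_k$ be the left endpoint of the cell containing $t$. The bounds in Assumption~\ref{ass:model}(ii) are preserved by products, so they also hold for the entries of $q$.

\medskip\noindent\textbf{Kernel and moment bounds:} Put $E_h(x)=x^{H-1/2}\min\{1,h/x\}$. For $s<t$,
\begin{equation}\label{eq:kernel}
 |K_m(t,s)-K(t-s)|\lesssim E_h(t-s),\qquad |K_m(t,s)|\lesssim(t-s)^{H-1/2}.
\end{equation}
For $t-s\le4h$ this follows from $|K_m|\lesssim h^{H-1/2}$. For $t-s>4h$, the value $K_m(t,s)$ averages $K$ over points within $2h$ of $t-s$, and we use the bound on $K'$. Since $0<H<1/2$,
\begin{equation}\label{eq:E}
 \int_0^1E_h\lesssim h^{H+1/2},\qquad\int_0^1E_h^2\lesssim h^{2H},\qquad
 \int_x^1E_h^2\lesssim h^2x^{2H-2}\quad(x\ge h).
\end{equation}
The kernel bounds in \eqref{eq:mom} follow from \eqref{eq:kernel}. Also $|\Sigma_{m,k}|\lesssim h^{2H}$, and $Y_{m,t}-Y_t$ is a centered Gaussian with variance $\lesssim h^{2H}$. Hence $\|g_m(t)-g(t,Y_t)\|_p\lesssim h^H$, which gives the last condition of Assumption~\ref{ass:est}.

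Assumption~\ref{ass:model}(i) gives $\|Y_t-Y_s\|_2\lesssim|t-s|^H$. So $Y$ has a continuous version, and $\|Y\|_\infty$ has Gaussian tails by Fernique's theorem. With $D_k=|Y_{m,t_k}-Y_{t_k}|$, Jensen's inequality gives
\[
 \E e^{p\max_kD_k}\le\Big(\sum_k\E e^{p\,h^{-H}D_k}\Big)^{h^H}\le(C_p\,h^{-1})^{h^H}\lesssim1 .
\]
This completes the proof of \eqref{eq:mom}.

To prove \eqref{eq:osc}, we split $g_m(t)-g(t,Y_t)$ into three parts. These are the contribution of the added noise, the difference of the means, and a stochastic integral.

\medskip\noindent\textbf{Added noise:} Let $\bar g_m(t)=\E[g_m(t)\mid W]$. Given $W$, the values of $g_m-\bar g_m$ on different cells are independent and centered. Each has $L^p$ norm $\lesssim|\Sigma_{m,k}|^{1/2}\lesssim h^H$. Burkholder's inequality and the Cauchy--Schwarz inequality give
\[
 \Big\|\int_0^1\psi\,(g_m-\bar g_m)\dd t\Big\|_p^2\lesssim h^{2H}\sum_k\Big(\int_{t_k}^{t_{k+1}}\psi\dd t\Big)^2\le h^{1+2H}\|\psi\|^2 .
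\]

\medskip\noindent\textbf{Means:} For positive semidefinite $\Sigma$, let $\gamma(t,\Sigma,y)=\E g(t,y+\Sigma^{1/2}\zeta)$ with $\zeta$ standard normal. It satisfies $\partial_\Sigma\gamma=\frac12\nabla_y^2\gamma$. Hence, for $\Sigma,\Sigma'$ in a bounded set and $n=0,1$,
\begin{equation}\label{eq:gamma}
 |\partial_y^n\gamma(t,\Sigma,y)-\partial_y^n\gamma(t',\Sigma',y')|
 \lesssim\big(|t^H-t'^H|+|\Sigma-\Sigma'|+|y-y'|\big)e^{C(|y|+|y'|)}.
\end{equation}
Let $\mathcal V(t)=\Cov Y_t=\int_0^tKK^{\mathsf T}$. Then
\begin{equation}\label{eq:time}
 |t^H-t_k^H|+|\mathcal V(t)-\mathcal V(t_k)|\lesssim h\max\{t,h\}^{H-1}.
\end{equation}
Because $Y_{m,t}$ has the law of $Y_{t_k}$, the difference of the means is
\[
 \E g_m(t)-\E g(t,Y_t)=\gamma(t_k,\mathcal V(t_k),0)-\gamma(t,\mathcal V(t),0).
\]
By \eqref{eq:gamma} and \eqref{eq:time}, its $L^2[0,1]$ norm is $\lesssim h^{H+1/2}$. Its integral against $\psi$ is therefore $\lesssim h^{H+1/2}\|\psi\|$.

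\medskip\noindent\textbf{Stochastic integral:} For $s\le t$ define
\begin{align*}
 y(t,s)&=\int_0^sK(t-r)\dd W_r,&\Sigma(t,s)&=\mathcal V(t)-\Cov y(t,s),\\
 y_m(t,s)&=\int_0^sK_m(t,r)\dd W_r,&\Sigma_m(t,s)&=\mathcal V(t_k)-\Cov y_m(t,s).
\end{align*}
Given $W$ up to time $s$, the conditional means of $g(t,Y_t)$ and $g_m(t)$ are $\gamma(t,\Sigma,y)$ and $\gamma(t_k,\Sigma_m,y_m)$, where we omit the arguments $(t,s)$. It\^o's formula in $s$ gives
\[
 \bar g_m(t)-g(t,Y_t)=\E g_m(t)-\E g(t,Y_t)+\int_0^t\Upsilon(t,s)\dd W_s,
\]
with
\[
 \Upsilon(t,s)=\nabla_y\gamma(t_k,\Sigma_m,y_m)^{\mathsf T}K_m(t,s)-\nabla_y\gamma(t,\Sigma,y)^{\mathsf T}K(t-s).
\]
We claim that $\|\Upsilon(t,s)\|_p\lesssim E_h(x)$, where $x=t-s$. For $x\le h$, each of the two terms has norm $\lesssim x^{H-1/2}=E_h(x)$. For $x>h$, the bounds \eqref{eq:kernel}, \eqref{eq:E} and \eqref{eq:time}, together with $t\ge x$, give
\[
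 \|y_m-y\|_p\lesssim hx^{H-1},\qquad
 |\Sigma_m-\Sigma|\lesssim ht^{H-1}+\int_x^1E_h(r)\,r^{H-1/2}\dd r\lesssim hx^{H-1}.
\]
By \eqref{eq:gamma}, the two gradients then differ by $\lesssim hx^{H-1}$ in $L^p$. Consequently
\[
 \|\Upsilon(t,s)\|_p\lesssim E_h(x)+x^{H-1/2}\,hx^{H-1}\lesssim E_h(x),
\]
as claimed. Finally, the stochastic Fubini theorem, the BDG inequality and Young's convolution inequality yield
\begin{align*}
 \Big\|\int_0^1\psi(t)\int_0^t\Upsilon(t,s)\dd W_s\dd t\Big\|_p^2
 &\lesssim\int_0^1\Big(\int_s^1|\psi(t)|\,E_h(t-s)\dd t\Big)^2\dd s\\
 &\le\Big(\int_0^1E_h\Big)^2\|\psi\|^2\lesssim h^{1+2H}\|\psi\|^2 .
\end{align*}
Adding the three parts proves \eqref{eq:osc} with $\beta=1+2H$.
\end{proof}

\section{Conclusion}

For Gaussian-driven rough volatility, the strong order $H$ does not limit the efficiency of MLMC. What matters is the size of the coefficient error after integration against a test function, and this is of order $h^{H+1/2}$. Digital options can be computed at the canonical cost $O(\eps^{-2})$. Barrier options and Lipschitz path functionals cost a further factor $|\log\eps|^3$, which comes from resolving the Brownian path and not from the volatility.

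The results have limits. The constants depend on $H$ and grow as $|\rho|\to1$, because the estimator uses the noise that is independent of the volatility. We do not claim that the logarithmic factor or the Wasserstein order is optimal, and we have not tested the method numerically.

The main open direction is to allow coefficients that depend on the price, or volatility that solves a nonlinear Volterra equation, as in the rough Heston model. In the second case the marginal law of the volatility can no longer be matched by adding a Gaussian variable, so \eqref{eq:osc} would require a different discretization.

\begin{thebibliography}{99}\small

\bibitem{acn} N. Achtsis, R. Cools and D. Nuyens. Conditional sampling for barrier option pricing under the LT method. \emph{SIAM J. Financial Math.} 4 (2013).

\bibitem{ajk} A. Alfonsi, B. Jourdain and A. Kohatsu-Higa. Pathwise optimal transport bounds between a one-dimensional diffusion and its Euler scheme. \emph{Ann. Appl. Probab.} 24 (2014).

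\bibitem{an} M. Altmayer and A. Neuenkirch. Multilevel Monte Carlo quadrature of discontinuous payoffs in the generalized Heston model using Malliavin integration by parts. \emph{SIAM J. Financial Math.} 6 (2015).

\bibitem{bbt} C. Bayer, C. Ben Hammouda and R. Tempone. Multilevel Monte Carlo with numerical smoothing for robust and efficient computation of probabilities and densities. \emph{SIAM J. Sci. Comput.} 46 (2024).

\bibitem{bfg} C. Bayer, P. Friz and J. Gatheral. Pricing under rough volatility. \emph{Quant. Finance} 16 (2016).

\bibitem{bfn} C. Bayer, M. Fukasawa and S. Nakahara. On the weak convergence rate in the discretization of rough volatility models. \emph{SIAM J. Financial Math.} 13 (2022).

\bibitem{bht} C. Bayer, E. J. Hall and R. Tempone. Weak error rates for option pricing under linear rough volatility. \emph{Int. J. Theor. Appl. Finance} 25 (2022).

\bibitem{blp} M. Bennedsen, A. Lunde and M. S. Pakkanen. Hybrid scheme for Brownian semistationary processes. \emph{Finance Stoch.} 21 (2017).

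\bibitem{bjl} J. Blanchet, J. Jin and H. Liu. Exact simulation of multivariate diffusions and bridges. arXiv:2610.11330 (2026).

\bibitem{bjp} O. Bonesini, A. Jacquier and A. Pannier. Rough volatility, path-dependent PDEs and weak rates of convergence. arXiv:2304.03042 (2023).

\bibitem{bdm} F. Bourgey and S. De Marco. Multilevel Monte Carlo simulation for VIX options in the rough Bergomi model. \emph{J. Comput. Finance} 26 (2022).

\bibitem{ckl} E. Cl\'ement, A. Kohatsu-Higa and D. Lamberton. A duality approach for the weak approximation of stochastic differential equations. \emph{Ann. Appl. Probab.} 16 (2006).

\bibitem{cdmr} J. Creutzig, S. Dereich, T. M\"uller-Gronbach and K. Ritter. Infinite-dimensional quadrature and approximation of distributions. \emph{Found. Comput. Math.} 9 (2009).

\bibitem{davie} A. M. Davie. KMT theory applied to approximations of SDE. In \emph{Stochastic Analysis and Applications 2014}, Springer (2014).

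\bibitem{fsw} P. K. Friz, W. Salkeld and T. Wagenhofer. Weak error estimates for rough volatility models. \emph{Ann. Appl. Probab.} 35 (2025).

\bibitem{gassiat} P. Gassiat. Weak error rates of numerical schemes for rough volatility. \emph{SIAM J. Financial Math.} 14 (2023).

\bibitem{gjr} J. Gatheral, T. Jaisson and M. Rosenbaum. Volatility is rough. \emph{Quant. Finance} 18 (2018).

\bibitem{giles08} M. B. Giles. Multilevel Monte Carlo path simulation. \emph{Oper. Res.} 56 (2008).

\bibitem{giles15} M. B. Giles. Multilevel Monte Carlo methods. \emph{Acta Numer.} 24 (2015).

\bibitem{gh} M. B. Giles and A.-L. Haji-Ali. Multilevel path branching for digital options. \emph{Ann. Appl. Probab.} 34 (2024).

\bibitem{hst} A.-L. Haji-Ali, J. Spence and A. L. Teckentrup. Adaptive multilevel Monte Carlo for probabilities. \emph{SIAM J. Numer. Anal.} 60 (2022).

\bibitem{kmt} J. Koml\'os, P. Major and G. Tusn\'ady. An approximation of partial sums of independent RV's, and the sample DF. I. \emph{Z. Wahrsch. Verw. Gebiete} 32 (1975).

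\bibitem{mp} R. McCrickerd and M. S. Pakkanen. Turbocharging Monte Carlo pricing for the rough Bergomi model. \emph{Quant. Finance} 18 (2018).

\bibitem{ns} A. Neuenkirch and T. Shalaiko. The order barrier for strong approximation of rough volatility models. arXiv:1606.03854 (2016).

\bibitem{rg} C.-H. Rhee and P. W. Glynn. Unbiased estimation with square root convergence for SDE models. \emph{Oper. Res.} 63 (2015).

\bibitem{rt} M. Romano and N. Touzi. Contingent claims and market completeness in a stochastic volatility model. \emph{Math. Finance} 7 (1997).

\bibitem{slepian} D. Slepian. The one-sided barrier problem for Gaussian noise. \emph{Bell System Tech. J.} 41 (1962).

\end{thebibliography}

\end{document}
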